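\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Anticanonical Modules, Gorenstein Dimension\\ and Quasi-Gorenstein Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

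\begin{abstract}
We prove that a noetherian local ring $R$ with canonical module $K$ is quasi-Gorenstein if its anticanonical module $\Hom_R(K,R)$ has finite Gorenstein dimension. For Cohen--Macaulay rings this answers a question of Holanda and Miranda-Neto. The theorem needs no assumption on the depth or the characteristic of $R$.

The main step is a criterion for the quasi-Gorenstein property in terms of a single Ext module. Its proof uses determinants of perfect complexes over big Cohen--Macaulay algebras.
\end{abstract}

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring of dimension $d$, let $E$ be the injective hull of $k$, and write $M^*:=\Hom_R(M,R)$. We assume throughout that $R$ has a \emph{canonical module}, that is, a finitely generated module $K$ with
\[
K\otimes_R\widehat R\cong\Hom_R(H^d_\m(R),E).
\]
This holds for every quotient of a Gorenstein local ring. One calls $K^*$ the \emph{anticanonical module}, and one calls $R$ \emph{quasi-Gorenstein} if $K\cong R$. The Gorenstein rings are the quasi-Gorenstein rings which are Cohen--Macaulay.

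It is classical that a Cohen--Macaulay ring is Gorenstein if $K$ has finite Gorenstein dimension in the sense of Auslander and Bridger (see \cite{AB}, \cite{Ch}). Holanda and Miranda-Neto raised the corresponding problem for the dual module (\cite{HM}; see also \cite[Question 39]{DHM}).

\begin{question}\label{q}
Let $R$ be Cohen--Macaulay and suppose that $K^*$ has finite Gorenstein dimension. Must $R$ be Gorenstein?
\end{question}

Dey, Holanda and Miranda-Neto \cite{DHM} obtained partial answers for Cohen--Macaulay rings, including results in dimension at most one. Related conditions on $K^*$ are studied by Asgharzadeh \cite{As}. For rings which are not Cohen--Macaulay, Aoyama \cite{Ao1} proved that $R$ is quasi-Gorenstein if $K$ has finite projective dimension. Tavanfar and Tousi \cite[Theorem 4.5]{TT} reached the same conclusion when $K$ has finite Gorenstein dimension and $\Ext^i_R(K,K)=0$ for $1\le i\le\depth K$.

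We answer Question \ref{q} in all dimensions, and we also remove the Cohen--Macaulay hypothesis from it. Most of the work goes into the second point. Without that hypothesis $K$ is only the lowest cohomology module of a dualizing complex, and it has infinite injective dimension.

The statements use the following terminology.

\begin{df}
A finitely generated $R$-module $X$ is \emph{totally reflexive} if the natural map $\delta_X\colon X\to X^{**}$ is bijective and $\Ext^i_R(X,R)=0=\Ext^i_R(X^*,R)$ for all $i>0$. The \emph{Gorenstein dimension} $\Gdim M$ of a finitely generated module $M$ is the least length of a resolution of $M$ by totally reflexive modules.
\end{df}

\begin{df}
Let $U:=\Spec R\setminus\{\m\}$. We say that $R$ satisfies \emph{Hypothesis} $(\mathcal P)$ if $\depth R\ge2$ and $K_\p\cong R_\p$ for every $\p\in U$.
\end{df}

Our main result is the following.

\begin{thm}\label{main}
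For a noetherian local ring $R$ with canonical module $K$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is quasi-Gorenstein;
\item $K^*$ has finite projective dimension;
\item $K^*$ has finite Gorenstein dimension.
\end{enumerate}
\end{thm}

\begin{cor}\label{cm}
A Cohen--Macaulay local ring with canonical module $K$ is Gorenstein if and only if $\Gdim K^*<\infty$.
\end{cor}

Apart from rings of depth at most one, induction reduces Theorem \ref{main} to rings which satisfy $(\mathcal P)$. For these, much less than finite Gorenstein dimension is needed.

\begin{thm}\label{single}
Suppose that $R$ satisfies $(\mathcal P)$. Then $R$ is quasi-Gorenstein if and only if $\Ext^{d-1}_R(K^*,R)=0$.
\end{thm}

\begin{cor}\label{normal}
Suppose that $R$ satisfies Serre's condition $(S_2)$ and is Gorenstein at all primes of height at most one; for example, let $R$ be normal. If $\Ext^i_R(K^*,R)=0$ for $1\le i\le d-1$, then $R$ is quasi-Gorenstein.
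\end{cor}

This may be compared with the commutative Tachikawa conjecture \cite{ABS}, which concerns the vanishing of $\Ext^i_R(K,R)$ over a Cohen--Macaulay ring. In Section \ref{s2} we show that the bound $d-1$ cannot be lowered.

\begin{rem}
Tavanfar and Tousi \cite{TT} ask whether $\Gdim K<\infty$ alone forces $R$ to be quasi-Gorenstein. That is a different question, because finiteness of the Gorenstein dimension does not in general pass from a module to its dual. We do not settle it here.
\end{rem}

\section{Canonical modules and Gorenstein dimension}

This section lists the known results that we use and draws two consequences from them. The first three facts are from \cite{Ao2}, and the fourth is local duality.

\begin{itemize}
\item[(K1)] The associated primes of $K$ are the primes $\q$ with $\dim R/\q=d$.
\item[(K2)] $\depth K\ge\min(2,d)$.
\item[(K3)] If $\p\in\Supp K$, then $K_\p$ is a canonical module of $R_\p$.
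\item[(K4)] Let $R$ be complete. Then $R$ has a dualizing complex $D$ with $H^j(D)=0$ for $j<0$ and $H^0(D)=K$. For every finitely generated $M$ and every $i$,
\[
\Ext^i_R(M,D)\cong\Hom_R(H^{d-i}_\m(M),E).
\]
If $\p\in\Supp K$ has height $h$, then the Matlis dual of $H^j(D)_\p$ over $R_\p$ is $H^{h-j}_{\p R_\p}(R_\p)$.
\end{itemize}
In the situation of (K4) we write $\iota\colon K\to D$ for the natural morphism in the derived category.

The following facts can be found in \cite{AB} and \cite[Chapter 1]{Ch}.

\begin{itemize}
\item[(G1)] Finiteness of the Gorenstein dimension is preserved by localization.
\item[(G2)] If $M\ne0$ and $\Gdim M<\infty$, then $\Gdim M=\depth R-\depth M$, and $\Ext^i_R(M,R)=0$ for $i>\Gdim M$.
\item[(G3)] If $X$ is totally reflexive, then so is $X^*$. Moreover there is an exact sequence $0\to X\to F\to X'\to0$ with $F$ free and $X'$ totally reflexive.
\end{itemize}

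Let $N$ be any $R$-module. The map $N\to\Gamma(U,\widetilde N)$ is bijective if and only if $H^0_\m(N)=H^1_\m(N)=0$. This property passes from $N$ to $\Hom_R(M,N)$ for finitely generated $M$, since the latter is the kernel of a map $N^a\to N^b$. The same presentation shows that
\begin{equation}\label{depthdual}
\depth M^*\ge\min(2,\depth R).
\end{equation}

\begin{lemma}\label{connected}
Suppose that $\depth R\ge2$ and that $K_\p\cong R_\p$ for all $\p\in U\cap\Supp K$. Then $R$ satisfies $(\mathcal P)$ and $(S_2)$, every minimal prime $\q$ has $\dim R/\q=d$, and $\delta_K$ is bijective.
\end{lemma}

\begin{proof}
The set $U\cap\Supp K$ is closed in $U$, and it is non-empty by (K1). It is also open, being the locus in $U$ where $K$ is free of rank one. The punctured spectrum of a local ring of depth at least two is connected \cite{Ha}. Hence $\Supp K=\Spec R$ and $(\mathcal P)$ holds.

The statement on minimal primes now follows from (K1). Condition $(S_2)$ follows from (K2) and (K3), applied to $K_\p\cong R_\p$ for $\p\in U$. Finally $\delta_K$ is bijective on $U$, and both $K$ and $K^{**}$ have depth at least two, so $\delta_K$ is bijective.
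\end{proof}

\begin{lemma}\label{height}
Let $R$ be complete and satisfy $(\mathcal P)$. For $j\ge1$, every prime in the support of $H^j(D)$ has height at least $j+2$.
\end{lemma}

\begin{proof}
Let $\p$ be such a prime and $h$ its height. By (K4) we have $\depth R_\p\le h-j<h$. Since $R$ satisfies $(S_2)$, this forces $\depth R_\p\ge2$. Hence $h\ge j+2$.
\end{proof}

\begin{rem}\label{basechange}
Let $R'$ be the completion of $R[T]_{\m R[T]}$. It is a faithfully flat local $R$-algebra with maximal ideal $\m R'$ and infinite residue field. It has the same dimension and depth as $R$, and $K\otimes_RR'$ is a canonical module of $R'$. Thus $(\mathcal P)$ passes from $R$ to $R'$, and $R$ is quasi-Gorenstein if and only if $R'$ is.
\end{rem}

\section{Maps to big Cohen--Macaulay algebras}\label{big}

\textbf{In this section $R$ is complete, $k$ is infinite and $(\mathcal P)$ holds.}

An $R$-algebra $B$ is \emph{balanced big Cohen--Macaulay} if $\m B\ne B$ and every system of parameters of $R$ is a regular sequence on $B$. In that case $H^i_\m(B)=0$ for $i<d$ and $H^d_\m(B)\neq0$. Every complete noetherian local domain has such an algebra. This is due to Hochster and Huneke \cite{HH} in equal characteristic and to Andr\'e \cite{An} in mixed characteristic; see \cite[\S8.5]{BH} for the passage to balanced algebras. After localizing at a maximal ideal containing $\m B$, we may take $B$ to be a local ring. It need not be noetherian.

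The comparison of dualizing complexes with big Cohen--Macaulay modules is familiar from work on the canonical element theorem; see \cite{Ho} and \cite{IMSW}. We need the following form of it.

\begin{lemma}\label{extend}
Let $B$ be a balanced big Cohen--Macaulay $R$-algebra. Then $\iota$ induces an isomorphism
\[
\tau_{\le0}\RHom_R(D,B)\ \cong\ \tau_{\le0}\RHom_R(K,B)=\Hom_R(K,B).
\]
\end{lemma}

\begin{proof}
Let $j\ge1$ and $H^j(D)\ne0$. By Lemma \ref{height}, the annihilator of $H^j(D)$ contains $j+2$ elements which are part of a system of parameters. They form a regular sequence on $B$, so
\[
\Ext^i_R(H^j(D),B)=0\qquad\text{for } i\le j+1.
\]
The cone $C=\tau_{\ge1}D$ of $\iota$ is a finite iterated extension of the complexes $H^j(D)[-j]$ with $j\ge1$. Hence $\Ext^n_R(C,B)=0$ for all $n\le1$. The long exact sequence of the triangle $K\to D\to C$ shows that $\Ext^n_R(D,B)\to\Ext^n_R(K,B)$ is bijective for $n\le0$.
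\end{proof}

\begin{df}
A \emph{free factorization} of $\iota$ is a factorization $K\to Q\to D$ of $\iota$ in the derived category, where $Q=(Q^0\to Q^1\to\cdots\to Q^n)$ is a complex of finitely generated free modules in degrees $0,\dots,n$.
\end{df}

\begin{lemma}\label{generator}
Suppose that $\iota$ has a free factorization. Let $B$ be a local balanced big Cohen--Macaulay $R$-algebra and $N:=\Hom_R(K,B)$. Then:
\begin{enumerate}
\item the $B$-module $N$ is generated by the image of $K^*$;
\item $N\cong B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\RHom_R(-,B)$ to $K\to Q\to D$, and then apply $\tau_{\le0}$. The complex $\Hom_R(Q,B)$ lies in degrees $\le0$, so the truncation does not change it. By Lemma \ref{extend} we obtain morphisms
\begin{equation}\label{retract}
N\longrightarrow\Hom_R(Q,B)\longrightarrow N
\end{equation}
in the derived category of $B$, whose composite is the identity.

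(i) The morphism $K\to Q$ is given by a homomorphism $K\to H^0(Q)\subseteq Q^0$. Taking $H^0$ in \eqref{retract} shows that $\Hom_R(Q^0,B)\to N$ is surjective. So $N$ is generated by the coordinates of $K\to Q^0$, and these belong to $K^*$.

(ii) We use the classical determinant argument for modules of rank one with a finite free resolution (compare \cite{Mac}). By \eqref{retract}, $N$ is a direct summand of a perfect complex of $B$-modules. Hence $N$ is perfect and has a finite resolution by finitely generated projective $B$-modules \cite[Tags 066S, 066Q]{St}. As $B$ is local, these are free:
\[
0\to B^{r_l}\to\cdots\to B^{r_0}\to N\to0 .
\]
Let $U_B$ be the preimage of $U$ in $\Spec B$. By $(\mathcal P)$, the sheaf $\widetilde N|_{U_B}$ is invertible: it is the pull-back of the dual of $\widetilde K|_U$. On $U_B$ the resolution is therefore an exact sequence of vector bundles. Taking determinants gives $\widetilde N|_{U_B}\cong\mathcal O_{U_B}$.

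Since $d\ge2$, we have $H^0_\m(B)=H^1_\m(B)=0$, and the same holds for $N$. Consequently
\[
N=\Gamma(U_B,\widetilde N)\cong\Gamma(U_B,\mathcal O)=B.\qedhere
\]
\end{proof}

Part (ii) alone would not suffice, because a non-trivial line bundle on $U$ can become trivial on $U_B$. Part (i) provides a trivialization which is defined over $R$.

\begin{prp}\label{key}
If $\iota$ has a free factorization, then $K\cong R$.
\end{prp}

\begin{proof}
Let $\q_1,\dots,\q_r$ be the minimal primes of $R$. For each $i$ choose a local balanced big Cohen--Macaulay algebra $B_i$ over $R/\q_i$. Since $\dim R/\q_i=d$ by Lemma \ref{connected}, it is also balanced big Cohen--Macaulay over $R$.

Put $N_i:=\Hom_R(K,B_i)$ and let $\mathfrak n_i$ be the maximal ideal of $B_i$. By Lemma \ref{generator}, $N_i$ is free of rank one and the $k$-linear map
\[
K^*/\m K^*\longrightarrow N_i/\mathfrak n_iN_i
\]
is non-zero. As $k$ is infinite, the kernels of these $r$ maps do not cover $K^*/\m K^*$. Hence there is $s\in K^*$ which generates every $N_i$.

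Let $I:=s(K)\subseteq R$. We claim that $V(I)\subseteq\{\m\}$, and may assume that $I\subseteq\m$. On $U_{B_i}$ the element $s$ generates the dual of the line bundle obtained from $K$, so it maps this line bundle onto the structure sheaf. Thus the finitely generated ideals $IB_i$ and $\m B_i$ have the same radical, and
\[
H^d_I(R/\q_i)\otimes_RB_i\cong H^d_I(B_i)=H^d_\m(B_i)\ne0 .
\]
The first isomorphism holds because $H^d_I$ is right exact and commutes with direct sums. The Hartshorne--Lichtenbaum theorem \cite[8.2.1]{BS} says that $H^d_J(A)=0$ if $A$ is a complete local domain of dimension $d$ and $\dim A/J>0$. Hence $I+\q_i$ is $\m$-primary for every $i$, which proves the claim.

It follows that $s\colon K\to R$ is surjective on $U$, and hence bijective on $U$ by $(\mathcal P)$. Both modules have depth at least two, so $s$ is an isomorphism.
\end{proof}

\section{Quasi-Gorenstein local rings}

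We now return to an arbitrary noetherian local ring $R$ with canonical module $K$.

\begin{proof}[Proof of Theorem \ref{single}]
If $K\cong R$, then $\Ext^{d-1}_R(K^*,R)=0$ because $d\ge2$. For the converse we may assume, by Remark \ref{basechange} and flat base change, that $R$ is complete and $k$ is infinite. By Proposition \ref{key} it suffices to construct a free factorization of $\iota$.

Let $F_\bullet\to K^*$ be a resolution by finitely generated free modules, and put
\[
Q:=(F_0^*\to F_1^*\to\cdots\to F_d^*).
\]
Then $H^0(Q)=K^{**}=K$ by Lemma \ref{connected}, so there is a triangle $K\to Q\to\tau_{\ge1}Q$. The obstruction to extending $\iota$ to $Q$ lies in $\Ext^1_R(\tau_{\ge1}Q,D)$. This group vanishes if $\Ext^{i+1}_R(H^i(Q),D)=0$ for $1\le i\le d$. By (K4) the latter condition reads
\[
H^{d-i-1}_\m(H^i(Q))=0\qquad(1\le i\le d).
\]
There are three cases.
\begin{itemize}
\item For $1\le i\le d-2$, the module $H^i(Q)=\Ext^i_R(K^*,R)$ has finite length by $(\mathcal P)$, and $d-i-1>0$.
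\item For $i=d-1$, the module $H^i(Q)=\Ext^{d-1}_R(K^*,R)$ is zero by assumption.
\item For $i=d$, the index $d-i-1$ is negative.
\end{itemize}
So the obstruction vanishes and $\iota$ factors through $Q$.
\end{proof}

Rings of depth at most one are handled by two elementary lemmas. In the Cohen--Macaulay case they should be compared with the low-dimensional results of \cite{DHM}.

\begin{lemma}\label{onto}
Suppose that $\depth R\le1$. If $M$ is finitely generated and $M^*$ is totally reflexive, then $\delta_M$ is surjective.
\end{lemma}

\begin{proof}
Put $X:=M^{**}$, and let $C$ be the cokernel of $\delta_M$. The map $(\delta_M)^*\colon X^*\to M^*$ is a left inverse of the bijection $\delta_{M^*}$, so it is bijective.

Let $\bar R:=R$ if $\depth R=0$, and $\bar R:=R/xR$ for a non-zero-divisor $x\in\m$ otherwise. Consider the commutative square
\[
\begin{array}{ccc}
X^*\otimes_R\bar R&\xrightarrow{\ \cong\ }&M^*\otimes_R\bar R\\
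\downarrow&&\downarrow\\
\Hom_R(X,\bar R)&\longrightarrow&\Hom_R(M,\bar R).
\end{array}
\]
Both vertical maps are injective. The left one is bijective, since $X$ is totally reflexive and so $\Ext^1_R(X,R)=0$. Hence the bottom map is injective, which means that $\Hom_R(C,\bar R)=0$. As $\bar R$ contains a copy of $k$, we get $C/\m C=0$, and so $C=0$.
\end{proof}

The next proof uses the natural involution on $E^*$, which also appears in work of Huneke and Vraciu \cite{HV}.

\begin{lemma}\label{artin}
If $R$ is artinian and $\delta_E$ is surjective, then $R$ is Gorenstein.
\end{lemma}

\begin{proof}
Recall that $\Hom_R(E,E)=R$. Suppose that $E$ is not cyclic, and choose $a,b\in E$ which are linearly independent modulo $\m E$.

For $f\in E^*$, the endomorphism $e\mapsto f(e)a$ of $E$ is multiplication by a unique element $\lambda(f)\in R$. The map $\lambda\colon E^*\to R$ is linear, so $\lambda=\delta_E(a')$ for some $a'\in E$. Evaluating at $e=b$ gives
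\begin{equation}\label{swap}
f(b)\,a=f(a')\,b\qquad\text{for all }f\in E^*.
\end{equation}
There is an endomorphism $E\to E/\m E\to k\subseteq E$ which kills $b$ but not $a$. It is multiplication by an element $z\in R$ with $\m z=0$, $zb=0$ and $za\ne0$. Choose $f\colon E\to Rz\cong k$ with $f(b)=z$. Then the left side of \eqref{swap} is $za\ne0$, while the right side lies in $Rzb=0$. This contradiction shows that $E$ is cyclic, and hence that $E\cong R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. We prove (iii)$\Rightarrow$(i) by induction on $d$. By (K3), (G1) and the induction hypothesis,
\begin{equation}\label{ind}
K_\p\cong R_\p\qquad\text{for all }\p\in U\cap\Supp K.
\end{equation}
Put $t:=\depth R$. The support of $K$ contains a minimal prime of $R$, so $K^*\ne0$. From \eqref{depthdual} and (G2) we obtain
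\[
\Gdim K^*\le\max(0,t-2).
\]

Suppose first that $t\ge2$. Then $(\mathcal P)$ holds by \eqref{ind} and Lemma \ref{connected}. Moreover $\Gdim K^*\le d-2$, so $\Ext^{d-1}_R(K^*,R)=0$. Theorem \ref{single} gives $K\cong R$.

Now suppose that $t\le1$. Then $K^*$ is totally reflexive, and $\delta_K$ is surjective by Lemma \ref{onto}. If $d=0$, then $K=E$ and Lemma \ref{artin} applies.

Let $d\ge1$. The kernel of $\delta_K$ has finite length by \eqref{ind}, so it is zero by (K2). Thus $K\cong K^{**}$ is totally reflexive, and (K2) and (G2) give
\[
\min(2,d)\le\depth K=t\le1 .
\]
Hence $d=t=1$ and $R$ is Cohen--Macaulay. Take an exact sequence $0\to K\to F\to X'\to0$ as in (G3). The module $X'$ is zero or maximal Cohen--Macaulay, so $\Ext^1_R(X',K)=0$ by local duality, and the sequence splits. Therefore $K$ is free, and its rank is one by \eqref{ind}.
\end{proof}

Corollary \ref{cm} is the Cohen--Macaulay case of Theorem \ref{main}.

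\begin{proof}[Proof of Corollary \ref{normal}]
For $d\le1$ the ring is Gorenstein by assumption. Let $d\ge2$, so that $\depth R\ge2$. By (K3) the hypotheses pass to $R_\p$ for all $\p\in U\cap\Supp K$. By induction on $d$ and Lemma \ref{connected}, $R$ satisfies $(\mathcal P)$. Now apply Theorem \ref{single}.
\end{proof}

\section{The $(S_2)$ case}\label{s2}

Under Serre's condition, Proposition \ref{key} also limits how far $K$ can occur in a free resolution. We call $W$ an \emph{$n$-th syzygy} if there is an exact sequence $0\to W\to Q^0\to\cdots\to Q^{n-1}$ with finitely generated free modules $Q^i$.

\begin{prp}\label{syzygy}
Suppose that $R$ satisfies $(S_2)$. If $K$ is a direct summand of a $(d+1)$-st syzygy, then $R$ is quasi-Gorenstein.
\end{prp}

\begin{proof}
Let $0\to W\to Q^0\to\cdots\to Q^d$ be exact, and let $\pi\colon W\to K$ be the projection onto the summand $K$.

If $d\le1$, then $R$ is Cohen--Macaulay and $Q^0/W$ is zero or maximal Cohen--Macaulay. Hence $\pi$ extends to $Q^0$, and $K$ is free. Its rank is one because $\Hom_R(K,K)=R$.

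Let $d\ge2$. By induction on $d$ and Lemma \ref{connected}, $R$ satisfies $(\mathcal P)$. By Remark \ref{basechange} we may assume that $R$ is complete and $k$ is infinite. The cone of $W\to Q$ is $H^d(Q)[-d]$, and $\Ext^{d+1}_R(H^d(Q),D)=0$ by (K4). So $\iota\pi$ extends to $Q$. Restricting to $K\subseteq W$ gives a free factorization of $\iota$, and Proposition \ref{key} applies.
\end{proof}

\begin{ex}
Let $d,n\ge2$ be coprime, and let $R$ be the $n$-th Veronese subring of $k[x_1,\dots,x_d]$, localized at its homogeneous maximal ideal. This ring is normal and Cohen--Macaulay and satisfies $(\mathcal P)$. The class of $K$ in the divisor class group has order $n$, so $R$ is not Gorenstein.

Since $\depth R=d$, the complex $\mathrm R\Gamma_\m\RHom_R(K^*,R)$ has no cohomology below degree $d$. Therefore
\[
\Ext^i_R(K^*,R)\cong H^i(U,\widetilde K)\cong H^{i+1}_\m(K)=0\qquad(1\le i\le d-2).
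\]
Dualizing a free resolution of $K^*$ shows that $K$ is a $d$-th syzygy. So the bounds in Corollary \ref{normal} and Proposition \ref{syzygy} are sharp, and the index $d-1$ in Theorem \ref{single} cannot be lowered.

The reflexive powers $K^{(n)}$ and $K^{(-n)}$ are free. Thus Theorem \ref{main} does not extend from $K^*=K^{(-1)}$ to any power $K^{(j)}$ with $|j|\ge2$.
\end{ex}

\begin{ex}
In contrast with Theorem \ref{main}, Proposition \ref{syzygy} fails without Serre's condition. Let $R=k[[x,y]]/(xy,y^2)$. Then $d=1$ and $K=R/yR\cong xR$. The maximal ideal $\m=xR\oplus yR$ is the kernel of multiplication by $y$ on $R$. So $K$ is a direct summand of a second syzygy, but it is not free.
\end{ex}

\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, La conjecture du facteur direct, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 127 (2018), 71--93.
\bibitem{Ao1} Y. Aoyama, On the depth and the projective dimension of the canonical module, \emph{Japan. J. Math.} 6 (1980), 61--66.
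\bibitem{Ao2} Y. Aoyama, Some basic results on canonical modules, \emph{J. Math. Kyoto Univ.} 23 (1983), 85--94.
\bibitem{As} M. Asgharzadeh, Notes on modules of finite injective dimension, arXiv:2301.01105.
\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).
\bibitem{ABS} L. L. Avramov, R.-O. Buchweitz and L. M. \c{S}ega, Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa, \emph{J. Pure Appl. Algebra} 201 (2005), 218--239.
\bibitem{BS} M. P. Brodmann and R. Y. Sharp, \emph{Local cohomology}, Cambridge University Press, 1998.
\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.
\bibitem{Ch} L. W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math. 1747, Springer, 2000.
\bibitem{DHM} S. Dey, R. Holanda and C. B. Miranda-Neto, Homological dimensions, the Gorenstein property, and special cases of some conjectures, arXiv:2405.00152.
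\bibitem{Ha} R. Hartshorne, Complete intersections and connectedness, \emph{Amer. J. Math.} 84 (1962), 497--508.
\bibitem{Ho} M. Hochster, Canonical elements in local cohomology modules and the direct summand conjecture, \emph{J. Algebra} 84 (1983), 503--553.
\bibitem{HH} M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, \emph{Ann. of Math.} 135 (1992), 53--89.
\bibitem{HM} R. Holanda and C. B. Miranda-Neto, Vanishing of (co)homology, freeness criteria, and the Auslander--Reiten conjecture for Cohen--Macaulay Gorenstein rings, preprint, 2022.
\bibitem{HV} C. Huneke and A. Vraciu, Rings that are almost Gorenstein, \emph{Pacific J. Math.} 225 (2006), 85--102.
\bibitem{IMSW} S. B. Iyengar, L. Ma, K. Schwede and M. E. Walker, Maximal Cohen--Macaulay complexes and their uses: a partial survey, in \emph{Commutative algebra} (I. Peeva, ed.), Springer, 2021.
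\bibitem{Mac} R. E. MacRae, On an application of the Fitting invariants, \emph{J. Algebra} 2 (1965), 153--169.
\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{TT} E. Tavanfar and M. Tousi, A study of quasi-Gorenstein rings, arXiv:1508.04597.
\end{thebibliography}

\end{document}
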